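\documentclass{scrartcl}
\KOMAoptions{paper=a4,abstract=on}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\s}{\operatorname{\mathbf{d}}}
\newcommand{\rr}{\operatorname{\mathbf{r}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cont}{\subseteq}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exe}[teo]{Example}

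\title{Étale categories, their diagonals,\\ and the $K$-theory of their operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the full and the reduced non-self-adjoint operator algebras of an open subcategory of an a-T-menable étale groupoid have the $K$-theory of the $C^*$-algebra of its invertible morphisms. Consequently, if a closed subalgebra $A$ of a separable nuclear $C^*$-algebra contains a $C^*$-diagonal, then $K_*(A\cap A^*)\to K_*(A)$ is an isomorphism. We show that this fails without nuclearity, and that the $K$-groups of the reduced algebra of a cancellative monoid without units can contain any countable abelian group. We also identify the reduced algebra of a left-ample restriction semigroup with that of its category of germs, solving a problem left open by Machado and de Castro in \cite{MC}.
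\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Every operator algebra $A$ contains a largest $C^*$-algebra, its diagonal $A\cap A^*$. In several classical situations the diagonal carries all of the $K$-theory of $A$. For $K_0$, this was proved by Pitts for nest algebras \cite{pitts} and by Baker for finite maximal subdiagonal algebras \cite{baker}. It holds for limits of digraph algebras (see Power \cite{power}) and, by work of Peters and Qiu, for analytic crossed products by positive cones in finitely generated abelian groups \cite{qiu}. Related results for function algebras are in \cite{BRS}. The usual methods are factorization in a von Neumann algebra, approximation by finite-dimensional algebras, and contraction of $A$ onto its diagonal along a positive grading.

Many more non-self-adjoint algebras arise from étale groupoids. Kumjian \cite{kumjian} and Renault \cite{renault} showed that a $C^*$-algebra with a Cartan subalgebra is the algebra of a twisted étale groupoid. Muhly, Qiu and Solel \cite{MS,MQS} showed that the closed algebras lying between a $C^*$-diagonal and a nuclear $C^*$-algebra correspond to open subcategories of that groupoid. Later, Kudryavtseva and Lawson \cite{KL} asked for an extension of the theory of étale groupoid $C^*$-algebras to étale categories. Machado and de Castro \cite{MC} laid its foundations by constructing the full and reduced algebras $\A(\C)$ and $\A_r(\C)$ of an étale category $\C$. Since then there has been progress on $C^*$-envelopes for discrete categories \cite{BBD} and on algebraic reconstruction \cite{BJK}. To our knowledge, the $K$-theory of these algebras has not been determined. None of the three methods above is available for a general étale category.

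The purpose of this paper is to compute it. Let $\C$ be an open subcategory of a second countable Hausdorff étale groupoid which is amenable or, more generally, a-T-menable. If $\C^\times$ denotes the groupoid of invertible morphisms of $\C$, we prove that
$$K_*\big(\A(\C)\big)\cong K_*\big(\A_r(\C)\big)\cong K_*\big(C^*_r(\C^\times)\big).$$
Twists and coefficients are allowed. It follows that $K_*(A)\cong K_*(A\cap A^*)$ for \emph{every} closed algebra $A$ lying between a $C^*$-diagonal and a separable nuclear $C^*$-algebra. We also show that the formula for $\A_r(\C)$ fails if one omits either the ambient groupoid or its a-T-menability.

We use the Dirac--dual Dirac method, through the theorems of Higson and Kasparov \cite{HK} and Tu \cite{tu}. This method is a familiar way of comparing crossed product $C^*$-algebras \cite{CEO,BP}, and Lafforgue \cite{lafforgue} applied it to Banach algebras. Our observation is that, with proper coefficients, the non-self-adjoint part of the algebra is built from nilpotent algebras by extensions and inductive limits.

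The paper is organized as follows. In Section \ref{sec:functors}, we introduce the algebras with coefficients and establish their functorial properties.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}, and its application to Cartan subalgebras, Corollary \ref{cor:cartan}. In Subsection \ref{sub:idempotent} we exhibit a nonzero idempotent with zero diagonal in one of these algebras. Hence the theorem cannot be proved by contracting the algebra onto its diagonal.

In Section \ref{sec:exotic}, we construct cancellative monoids without units whose algebras have large $K$-groups (Theorem \ref{thm:monoid} and Corollary \ref{cor:all}). We also construct a triangular algebra over the Cantor set with nonzero $K_1$ (Theorem \ref{thm:principal}). We do not know whether the formula above holds for all submonoids of groups.

In Section \ref{sec:restriction}, we prove that the reduced algebra of a left-ample restriction semigroup coincides with that of its category of germs. This was known when the semilattice is finite and for inverse semigroups, and the case of a countable semilattice is left open in \cite[Subsection 3.3]{MC}. We then transfer the main result to restriction semigroups.

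\section{Étale subcategories and their semicrossed products}\label{sec:functors}

In this section, we equip the algebras of \cite{MC} with a twist and with coefficients. Until the end of Subsection \ref{sub:general}, $\G$ is a second countable locally compact Hausdorff étale groupoid with unit space $X$, source $\s$ and range $\rr$, and $\LL$ is a twist over $\G$, that is, a Fell line bundle. For $Y\cont\G$ and $x\in X$ we write $Y_x=Y\cap\s^{-1}(x)$. Bisections are always open.

We use the topological $K$-theory of complex Banach algebras. It is homotopy invariant, continuous and invariant under passing to matrices, and it has six-term exact sequences \cite{blackadar}. A homomorphism is a \textbf{$K$-equivalence} if it induces isomorphisms on $K_0$ and $K_1$.

\begin{defi}
An \textbf{open subcategory} of $\G$ is an open subset $\C$ which contains $X$ and is closed under composition. Its invertible morphisms form the open subgroupoid $\C^\times=\C\cap\C^{-1}$.
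\end{defi}

Such a $\C$ is a cancellative étale category in the sense of \cite{MC}. We fix one. Note that $\C^\times$ need not be closed in $\C$.

\subsection{The full and the reduced norms}

A \textbf{$\G$-algebra} is a separable $C_0(X)$-$C^*$-algebra $B$ with a continuous action $\alpha_g:B_{\s(g)}\to B_{\rr(g)}$. Morphisms are equivariant $C_0(X)$-linear $*$-homomorphisms. The spaces $B_{\rr(g)}\otimes\LL_g$ form an upper semicontinuous Fell bundle over $\G$, with product $(b\otimes l)(b'\otimes l')=b\alpha_g(b')\otimes ll'$ for $l\in\LL_g$.

Let $\Gamma_c(\C;B)$ be the convolution algebra of continuous compactly supported sections over $\C$. The sections supported in $X$ form a dense ideal $B_c$ of $B$. We call a section \textbf{elementary} if it is supported in a bisection on which $\LL$ has a continuous section $l$ of norm one. It then has the form $g\mapsto b(\rr(g))\otimes l(g)$ with $b\in B$. By partitions of unity, the elementary sections span $\Gamma_c(\C;B)$.

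\begin{defi}\label{def:rep}
A \textbf{representation} of $\Gamma_c(\C;B)$ is an algebra homomorphism $\pi$ into the bounded operators on a Hilbert space which preserves the involution of $B_c$ and satisfies
\begin{equation}\label{eq:cc}
\big\|[\pi(f_{ij})]\big\|\leq\sup_{g\in\C}\big\|[f_{ij}(g)]\big\|
\end{equation}
for every finite matrix of sections supported in a common bisection. We let $\|f\|_{\max}$ be the supremum of $\|\pi(f)\|$ over all representations.
\end{defi}

The regular representation at $x\in X$ acts on the Hilbert $B_x$-module $B_x\otimes\bigoplus_{g\in\G_x}\LL_g$. It sends $f$ to the matrix with entries
\begin{equation}\label{eq:regular}
(\alpha_g^{-1}\otimes\id)\big(f(gh^{-1})\big)\in B_x\otimes\operatorname{Hom}(\LL_h,\LL_g),\qquad g,h\in\G_x.
\end{equation}
For $Y=\G$ or $Y=\C$, the submodule indexed by $Y_x$ is invariant. Let $\|f\|_Y$ be the supremum over $x$ of the norms of the restrictions to these submodules. Looking at the column $h=x$, we get the first of the inequalities
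\begin{equation}\label{eq:norms}
\|f\|_\infty\leq\|f\|_\C\leq\|f\|_\G\leq\|f\|_{\max}.
\end{equation}
All four norms agree when $f$ is supported in a bisection.

\begin{defi}
For $\mu\in\{\max,\G,\C\}$, let $A_\mu(B)$ be the completion of $\Gamma_c(\C;B)$ in $\|\cdot\|_\mu$. Let $D_\mu(B)$ be the completion of $\Gamma_c(\C^\times;B)$ in its own maximal norm if $\mu=\max$, and in the restriction of $\|\cdot\|_\mu$ otherwise. We denote by $\iota:D_\mu(B)\to A_\mu(B)$ the canonical contractive homomorphism.
\end{defi}

\begin{rem}\label{rem:identify}
For $\mu=Y$, the algebra $D_\mu(B)$ is the reduced twisted crossed product of $B$ by $\C^\times$. Indeed, $Y_x$ is a disjoint union of sets $\C^\times_{\rr(g)}g$, one of which is $\C^\times_x$. This decomposes \eqref{eq:regular} into regular representations of $\C^\times$.

Now let $B=C_0(X)$. Then $A_\G(B)$ is the closure of the sections over $\C$ in $C^*_r(\G;\LL)$. If $\LL$ is trivial, then $A_\C(B)=\A_r(\C)$ and $A_{\max}(B)=\A(\C)$. For the latter equality we need that \eqref{eq:cc} follows from its $1\times1$ case, which is the condition used in \cite{MC}. Write $f_{ij}=h*k_{ij}$, where $k_{ij}\in C_c(X)$ and $h$ is supported in the given bisection, takes values in $[0,1]$ and equals $1$ on the supports of the $f_{ij}$. Then use that $*$-homomorphisms are completely contractive. In this case we also have $D_{\max}(B)=C^*(\C^\times)$, by \cite[Subsection 3.4]{MC}.
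\end{rem}

\subsection{Functoriality}

In this subsection $\F$ stands for any of the six constructions $A_\mu$ and $D_\mu$. We write the proofs for $A_\mu$. For $D_\mu$, one replaces sections over $\C$ by sections over $\C^\times$.

A morphism $\psi$ of $\G$-algebras acts fibrewise on sections. The induced map is contractive, because representations pull back and $*$-homomorphisms are completely contractive. Thus $\F$ is a functor and $\iota$ is natural. If $\psi_t$ is a pointwise continuous path of morphisms, then $t\mapsto\F(\psi_t)f$ is continuous for elementary $f$, and hence for all $f$. Therefore $\F$ preserves homotopies.

A multiplier $m\in M(B)$ acts on sections by $(mf)(g)=m_{\rr(g)}f(g)$ and $(fm)(g)=f(g)m_{\s(g)}$, with products taken in the Fell bundle. If $(e_i)\cont B_c$ is an approximate unit of $B$, then $mf=\lim(me_i)*f$ and $fm=\lim f*(e_im)$, as one checks on elementary sections. Hence $M(B)$ acts contractively by multipliers of $\F(B)$.

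\begin{lemma}\label{lem:split}
$\F$ takes split exact sequences of $\G$-algebras to split exact sequences of Banach algebras.
\end{lemma}

\begin{proof}
Let $J\cont B$ be an invariant ideal. We first show that $\F(J)\to\F(B)$ is isometric. For $\mu\neq\max$ this follows from \eqref{eq:regular}, since each $J_x\to B_x$ is injective.

For $\mu=\max$, let $\pi$ be a representation of $\Gamma_c(\C;J)$ and let $(e_i)\cont J_c$ be an approximate unit of $J$. The operators $\pi(e_i)$ converge strongly to a projection $q$ with $\pi=q\pi(\cdot)q$, so we may assume $q=1$. For $f\in\Gamma_c(\C;B)$, the operators $\pi(f*e_i)$ are uniformly bounded, and $\pi(f*e_i)\pi(a)\to\pi(f*a)$ for all $a\in\Gamma_c(\C;J)$. They therefore converge strongly to an operator $\widetilde\pi(f)$ which is characterized by $\widetilde\pi(f)\pi(a)=\pi(f*a)$. This identity shows that $\widetilde\pi$ is a homomorphism which extends $\pi$ and preserves the involution of $B_c$. Inequality \eqref{eq:cc} passes to strong limits, so $\widetilde\pi$ is a representation. This proves the claim.

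Now suppose that the quotient map $\kappa:B\to B/J$ has an equivariant splitting $\sigma$. Then $\id-\F(\sigma\kappa)$ is a bounded projection onto $\ker\F(\kappa)$, and it maps $\Gamma_c(\C;B)$ into $\Gamma_c(\C;J)$. Hence $\ker\F(\kappa)=\F(J)$.
\end{proof}

\begin{lemma}\label{lem:corner}
If $p\in M(B)$ is an invariant full projection, then $\F(pBp)\to\F(B)$ is a $K$-equivalence.
\end{lemma}

\begin{proof}
Let $\K$ denote the compact operators, with the trivial action, and consider first the corner $B\otimes e_{11}$ of $B\otimes\K$. The map $\F(B)\to\F(B\otimes\K)$ is isometric. This is clear for $\mu\neq\max$. For $\mu=\max$ it holds because, by \eqref{eq:cc}, a representation $\pi$ amplifies to the representation $f\mapsto[\pi(f_{ij})]$ of $\Gamma_c(\C;B\otimes\K)$. The matrix units are multipliers of $\F(B\otimes\K)$. So this algebra is the closure of an increasing union of corners isomorphic to $M_n(\F(B))$, and $\F(B)\to\F(B\otimes\K)$ is a $K$-equivalence.

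We may thus replace $B$ by $B\otimes\K$ and $p$ by $p\otimes1$. By \cite[Lemma 2.5]{brown}, there is then $v\in M(B)$ with $v^*v=1$ and $vv^*=p$. It need not be invariant. Since $p$ is invariant, $\Gamma_c(\C;pBp)=p\Gamma_c(\C;B)p$. Hence $f\mapsto vfv^*$ is an algebra isomorphism from $\Gamma_c(\C;B)$ onto $\Gamma_c(\C;pBp)$. It conjugates the matrices \eqref{eq:regular} by diagonal isometries. It also preserves supports, the involution on sections over $X$, and the right-hand side of \eqref{eq:cc}. So it extends to an isometric isomorphism $\F(B)\to\F(pBp)$ for every $\mu$.

The composition of this isomorphism with $\F(pBp)\to\F(B)$ is the endomorphism $f\mapsto vfv^*$ of $\F(B)$. On the upper left corner of $M_2(\F(B))$, this endomorphism is conjugation by the invertible multiplier $\left(\begin{smallmatrix}v&1-p\\0&v^*\end{smallmatrix}\right)$. It therefore induces the identity in $K$-theory, and the result follows.
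\end{proof}

\section{The $K$-theory of an étale category}\label{sec:main}

We now prove that $\iota$ is a $K$-equivalence. We treat groupoids with bounded fibres first, then proper coefficients, and finally arbitrary coefficients.

\subsection{The proper case}

Let $\HH$ be a locally compact Hausdorff étale groupoid with $|\HH_z|\leq N$ for every unit $z$, and fix a Fell bundle over $\HH$. For an open set $O\cont\HH$, let $\Gamma_0(O)$ be the space of continuous sections over $O$ which vanish at infinity. We have $\|f*f'\|_\infty\leq N\|f\|_\infty\|f'\|_\infty$. Hence $\Gamma_0(\Q)$ is a Banach algebra, after rescaling the norm, for every open subcategory $\Q$.

\begin{lemma}\label{lem:finite}
In this situation, the inclusion $\Gamma_0(\Q^\times)\to\Gamma_0(\Q)$ is a $K$-equivalence.
\end{lemma}

\begin{proof}
For a unit $z$, put
$$\nu(z)=\big|\{(g,h)\in\HH_z\times\HH_z:\ gh^{-1}\in\Q\}\big|\leq N^2.$$
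Right translation shows that $\nu$ is constant on orbits. Choose disjoint bisections $U_g\ni g$ for $g\in\HH_z$, with $U_z$ consisting of units. For $z'$ near $z$, let $g'$ be the element of $U_g$ with source $z'$. Since $\Q$ is open, for $z'$ sufficiently near $z$ we have
\begin{equation}\label{eq:lsc}
gh^{-1}\in\Q\ \Longrightarrow\ g'h'^{-1}\in\Q.
\end{equation}
Thus $\nu$ is lower semicontinuous.

The set $Z_0$ on which $\nu$ attains its minimum is therefore closed and invariant. Let $Z_1$ be its complement. By the Tietze theorem for Banach bundles, there is an exact sequence of Banach algebras
$$0\to\Gamma_0(\Q|_{Z_1})\to\Gamma_0(\Q)\to\Gamma_0(\Q|_{Z_0})\to0,$$
and a compatible one for $\Q^\times$. By the five lemma and induction on the number of values of $\nu$, we may assume that $\nu$ is constant.

In that case \eqref{eq:lsc} is an equivalence, by counting. Taking $h=z$, we see that $\Q$ is closed in $\HH$. Hence $\Q^\times$ is open and closed, and
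$$\Gamma_0(\Q)=\Gamma_0(\Q^\times)\oplus J,\qquad J=\Gamma_0(\Q\setminus\Q^\times).$$
If $c,c'\in\Q$ and $cc'\in\Q^\times$, then $c^{-1}=c'(cc')^{-1}$ and $c'^{-1}=(cc')^{-1}c$ belong to $\Q$. So $J$ is an ideal. Moreover, there is no composable string $c_N,\dots,c_1$ in $\Q\setminus\Q^\times$, since $\s(c_1),c_1,c_2c_1,\dots,c_N\cdots c_1$ would be $N+1$ distinct elements of one fibre. Thus $J^N=0$.

For a nilpotent Banach algebra, the groups $1+M_n(J)$ are convex, so $K_1(J)=0$. The same argument for the suspension of $J$ gives $K_0(J)=0$. The result follows from split exactness.
\end{proof}

Recall that a $\G$-algebra is \textbf{proper} if it is a $\G\ltimes Z$-algebra for some locally compact Hausdorff proper $\G$-space $Z$.

\begin{prop}\label{prop:proper}
If $B$ is proper, then $\iota:D_\mu(B)\to A_\mu(B)$ and $A_{\max}(B)\to A_\mu(B)$ are $K$-equivalences for every $\mu$.
\end{prop}

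\begin{proof}
Write $(g,z)$ for the arrow of $\G\ltimes Z$ from $z$ to $gz$. The spaces $B_{gz}\otimes\LL_g$ form a Fell bundle over $\G\ltimes Z$. The preimage $\widetilde\C$ of $\C$ is an open subcategory, and $\widetilde\C^\times$ is the preimage of $\C^\times$.

A section $f\in\Gamma_c(\C;B)$ defines a section over $\widetilde\C$, whose value at $(g,z)$ is the image of $f(g)$ in $B_{gz}\otimes\LL_g$. This assignment is multiplicative and preserves the supremum norm. Its range contains all compactly supported continuous sections over $\widetilde\C$, because, over the preimage of a bisection which trivializes $\LL$, such a section is given by an element of $B$. We may therefore regard $\Gamma_c(\widetilde\C)$ as a subalgebra of $\Gamma_c(\C;B)$. It is dense in $A_\mu(B)$, since $f=\lim\varphi_if$ for an approximate unit $(\varphi_i)\cont C_c(Z)$ of $C_0(Z)$.

Let $V\cont Z$ be open and relatively compact. Put
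$$\HH_V=\{(g,z):\ z,gz\in V\},\qquad\Q_V=\HH_V\cap\widetilde\C.$$
By properness, the image of $\HH_V$ in $\G$ lies in a compact set. Cover this set by $N$ bisections. Then the fibres of $\HH_V$ have at most $N$ elements. A subordinate partition of unity and \eqref{eq:norms} give
$$\|f\|_\infty\leq\|f\|_\mu\leq N\|f\|_\infty,\qquad f\in\Gamma_c(\Q_V).$$
Hence the closure of $\Gamma_c(\Q_V)$ in $A_\mu(B)$ is $\Gamma_0(\Q_V)$, whatever $\mu$ is. As $V$ increases, these subalgebras form a directed family with dense union. In the same way, $D_\mu(B)$ is the closure of the union of the algebras $\Gamma_0(\Q_V^\times)$. Both assertions now follow from the continuity of $K$-theory, together with Lemma \ref{lem:finite} for the first one.
\end{proof}

\subsection{The a-T-menable case}\label{sub:general}

The groupoid $\G$ is \textbf{a-T-menable} if it acts properly by affine isometries on a continuous field of Hilbert spaces. Amenable groupoids are a-T-menable \cite{tu}. We need two known facts about Le Gall's equivariant theory $KK^\G$ \cite{legall}.

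\begin{teo}\label{thm:known}
\leavevmode
\begin{enumerate}[{\normalfont(i)}]
\item Let $R$ be a homotopy invariant and split exact functor from $\G$-algebras to abelian groups which inverts the inclusion $pBp\to B$ for every invariant full projection $p\in M(B)$. Then $R$ factors through $KK^\G$.
\item If $\G$ is a-T-menable, then $C_0(X)$ is $KK^\G$-equivalent to a proper $\G$-algebra. Tensoring over $X$, so is every $\G$-algebra.
\end{enumerate}
\end{teo}

Item (i) is the universal property of $KK^\G$; see \cite{thomsen,meyer} for groups, and \cite{PY} and \cite[Section 1]{BP} for groupoids. Item (ii) is Tu's theorem \cite{tu}; see also \cite[Section 1]{PY}.

\begin{teo}\label{thm:main}
Let $\G$ be an a-T-menable second countable locally compact Hausdorff étale groupoid, and let $\C$ be an open subcategory of $\G$. For every twist, every $\G$-algebra $B$ and every $\mu\in\{\max,\G,\C\}$, the maps $\iota:D_\mu(B)\to A_\mu(B)$ and $A_{\max}(B)\to A_\mu(B)$ are $K$-equivalences. In particular, all maps in the following diagram induce isomorphisms on $K_0$ and $K_1$.
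$$\begin{tikzcd}
C^*(\C^\times)\arrow{r}\arrow{d}&\A(\C)\arrow{d}\\
C^*_r(\C^\times)\arrow{r}&\A_r(\C)
\end{tikzcd}$$
\end{teo}

\begin{proof}
Let $R(B)$ be the sum of the two $K$-groups of the mapping cone
$$\big\{(a,\gamma)\in D_\mu(B)\oplus C_0\big((0,1],A_\mu(B)\big):\ \gamma(1)=\iota(a)\big\}.$$
By the six-term sequence, $R(B)=0$ if and only if $\iota$ is a $K$-equivalence. The functor $R$ is homotopy invariant, because $D_\mu$ and $A_\mu$ preserve homotopies. By Lemma \ref{lem:split}, a split exact sequence of $\G$-algebras gives a split exact sequence of mapping cones, so $R$ is split exact. By Lemma \ref{lem:corner} and the five lemma, $R$ inverts inclusions of invariant full corners.

Theorem \ref{thm:known} now shows that $R(B)\cong R(B')$ for some proper $B'$, and $R(B')=0$ by Proposition \ref{prop:proper}. The same argument applies to the mapping cone of $A_{\max}(B)\to A_\mu(B)$. The last assertion follows from Remark \ref{rem:identify}.
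\end{proof}

\begin{exe}
Let $G$ be a countable a-T-menable group acting on a separable $C^*$-algebra $B$. Let $P\cont G$ be a submonoid with $P\cap P^{-1}=\{1\}$, for instance the positive cone of any left order on a free group. Then the closed span of $\bigcup_{p\in P}Bu_p$ in $B\rtimes_rG$ has the $K$-theory of $B$. Moreover, $K_0(\A_r(P))=\Z$ and $K_1(\A_r(P))=0$.
\end{exe}

\subsection{The Cartan case}

The theorem has a formulation which does not mention groupoids. We use Cartan subalgebras in the sense of \cite{renault} and $C^*$-diagonals in the sense of \cite{kumjian}.

\begin{cor}\label{cor:cartan}
Let $B$ be a separable nuclear $C^*$-algebra, $D\cont B$ be a Cartan subalgebra, and $A$ be a closed subalgebra with $D\cont A\cont B$. Suppose that $D$ is a $C^*$-diagonal, or that $A$ is the closed span of the normalizers of $D$ which it contains. Then the inclusion induces isomorphisms
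$$K_j(A\cap A^*)\cong K_j(A),\qquad j=0,1.$$
\end{cor}

\begin{proof}
By \cite{renault}, we may assume $B=C^*_r(\G;\LL)$ and $D=C_0(X)$. Elements of $B$ are continuous sections of $\LL$, and the normalizers are those whose open support is a bisection. By \cite{takeishi}, $\G$ is amenable. Let $\C$ be the union of the open supports of the normalizers in $A$. It is an open subcategory, and $\Gamma_c(\C)\cont A$ because $A$ is a $D$-module. By Theorem \ref{thm:main} with $\mu=\G$, it suffices to show that $A$ and $A\cap A^*$ are the closures of $\Gamma_c(\C)$ and $\Gamma_c(\C^\times)$. This is the spectral theorem for bimodules \cite{MS,MQS}, whose argument we recall.

First, every $a\in A$ vanishes outside $\C$. This is clear under the second hypothesis. Under the first, $\G$ is principal, and the conditional expectation $E$ onto $D$ satisfies $E(b)\in\overline{\operatorname{span}}\,DbD$. Indeed, for compactly supported $b$ we have $E(b)=\sum h_ibh_i$ for a fine partition of unity $(h_i^2)$, and the maps $b\mapsto\sum h_ibh_i$ are contractive. Suppose $a(g)\neq0$, and take a normalizer $n\in B$ with $n(g)\neq0$. Then $nE(n^*a)$ is a normalizer which does not vanish at $g$. It lies in $\overline{\operatorname{span}}\,nDn^*aD\cont A$, so $g\in\C$.

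Second, if $b\in B$ vanishes outside an open set $O$, then $b$ lies in the closure of $\Gamma_c(O)$. By amenability, $b$ is a norm limit of pointwise products $\varphi b$ with $\varphi\in C_c(\G)$ (see \cite{takeishi}). Each $\varphi b$ is a finite sum of sections which are supported in bisections and vanish outside $O$. For these the norm is the supremum norm, and the claim is clear.

Applying this with $O=\C$ and $O=\C^\times$ completes the proof.
\end{proof}

In particular, for these algebras $K_*(A\cap A^*)$ depends only on the Banach algebra $A$, although a Banach algebra isomorphism need not preserve the diagonal.

\subsection{An idempotent with zero diagonal}\label{sub:idempotent}

One might hope to prove Corollary \ref{cor:cartan} by deforming the identity of $A$ into a retraction onto the diagonal. We show that this is impossible. The example is a norm-closed relative of the idempotents found by Larson in nest algebras \cite{larson}. Its formula is a discrete version, for the Haar filter, of the one-sided Calderón reproducing formula of \cite{rychkov}.

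The maps $x\mapsto2^kx+b$, with $k\in\Z$ and $b\in\Z[1/2]$, form a solvable group which acts on the $2$-adic numbers. Let $\G$ be the reduction of its transformation groupoid to the $2$-adic integers $\Z_2$. Then $C(\Z_2)$ is a Cartan subalgebra of the nuclear $C^*$-algebra $C^*_r(\G)$. We call $b$ the \textbf{offset} of an arrow. The units and the arrows of positive offset form an open subcategory $\C$ with $\C^\times=\Z_2$. Let $A$ be the closure of $C_c(\C)$ in $C^*_r(\G)$. Restriction to the units is a homomorphism $E:A\to A\cap A^*=C(\Z_2)$.

\begin{prop}
There is a nonzero idempotent $e\in A$ with $E(e)=0$.
\end{prop}

\begin{proof}
Let $u$ and $s$ be the unitary and the isometry given by the bisections $x\mapsto x+1$ and $x\mapsto2x$. Put $p=ss^*$. Then $su=u^2s$ and $upu^*=1-p$. Define $\nabla=1-u$ and $w=(1+u)s/\sqrt2$. We have
$$w^*w=1,\qquad1-ww^*=\tfrac12\nabla p\nabla^*,\qquad\nabla w=\tfrac1{\sqrt2}s\nabla,\qquad w\nabla=\nabla(1+u)w.$$
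Since $\nabla^*=-u^*\nabla$, the third relation gives $\|\nabla^*w^j\|=\|w^{*j}\nabla\|\leq2^{1-j/2}$ for $j\geq0$. Put $w_j=w^j$ and $w_{-j}=w^{*j}$ for $j\geq0$. Then the series
$$h=\sum_{j\in\Z}\nabla^*w_j\nabla$$
converges absolutely. Its sum takes the value $2$ on the units, so $h\neq0$.

Let $c=1+\nabla u\nabla^*$. The relations above give $c-wcw^*=\nabla m\nabla^*$, where
$$m=\tfrac12p+u-\tfrac12(1+u)^2p(1+u)^2=-u^2(2-p)-u^3-\tfrac12u^4p.$$
Put $t_{i,j}=\nabla^*w_icw_j\nabla$. Since $w_iw=w_{i+1}$ and $w^*w_j=w_{j-1}$ for all $i,j\in\Z$, we get the absolutely convergent sum
$$hmh=\sum_{i,j\in\Z}\nabla^*w_i(c-wcw^*)w_j\nabla=\sum_{n\in\Z}\sum_{i\in\Z}\big(t_{i,n-i}-t_{i+1,n-i-1}\big).$$
As $i\to+\infty$ we have $t_{i,n-i}\to0$. As $i\to-\infty$ we have $w_i\nabla\to0$ and eventually $w_iw_{n-i}=w_n$, so $t_{i,n-i}\to\nabla^*w_n\nabla$. The inner sums telescope, and $hmh=h$. Hence $e=mh$ is a nonzero idempotent.

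The offsets occurring in $w_j$ are greater than $-1$, so those occurring in $\nabla^*w_j\nabla$ are greater than $-2$. The element $m$ is supported on translations by $2$, $3$ and $4$. Thus each $m\nabla^*w_j\nabla$ is supported on arrows of positive offset, which gives $e\in A$ and $E(e)=0$.
\end{proof}

A continuous path of idempotents which ends at $0$ is constant. Hence $E$ is not homotopic to $\id_A$ through homomorphisms. Nor is $e$ similar in $A$ to a projection of $C(\Z_2)$, as one sees by applying $E$. Nevertheless, $[e]=0$ in $K_0(A)$ by Theorem \ref{thm:main}.

\section{Étale categories with exotic $K$-theory}\label{sec:exotic}

In this section, we show that neither the ambient groupoid nor its a-T-menability can be omitted from Theorem \ref{thm:main}. Both examples imitate the two discs $z\mapsto(z,z)$ and $z\mapsto(z,z^2)$ in the bidisc. They meet at $z=0$ and $z=1$, so their union contains a loop. Accordingly, we identify a pair $(\gamma_1,\gamma_2)$ of paths on $[0,1]$ which agree at both endpoints with the loop on $\T$ that follows $\gamma_2$ forwards and $\gamma_1$ backwards.

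Let $g_\pm$ be the entire functions with $e^{\pm2\pi iz}=1+(z^2-z)g_\pm(z)$. For elements $x,y$ of a unital Banach algebra, put
$$U_\pm(x,y)=1+(y-x)g_\pm(x).$$

\begin{lemma}\label{lem:U}
There is $\varepsilon>0$ with the following property. Let $x,y,v$ be contractions in a unital Banach algebra and let $k\in\{1,2\}$. If $\|x-v\|\leq\varepsilon$ and $\|y-v^k\|\leq\varepsilon$, then
$$\|U_\pm(x,y)U_\mp(x,y)-1\|\leq\tfrac12\quad\text{and}\quad\big\|U_+(x,y)-e^{2\pi i(k-1)v}\big\|\leq\tfrac12.$$
\end{lemma}

\begin{proof}
We have $U_\pm(v,v^k)=e^{\pm2\pi i(k-1)v}$. Expanding in power series shows that $U_\pm$ are bounded and Lipschitz on pairs of contractions, with constants which do not depend on the algebra.
\end{proof}

We fix this $\varepsilon$ for the rest of the section.

\subsection{The monoid case}

A monoid $P$ is a discrete étale category with one object. If $P$ is left cancellative, then $\A_r(P)$ is the closed algebra generated by the left translations on $\ell_2(P)$.

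\begin{teo}\label{thm:monoid}
There is a countable cancellative monoid $P$ with $P^\times=\{1\}$ such that $K_1(\A_r(P))$ has $\Z$ as a direct summand.
\end{teo}

\begin{proof}
Choose a prime $q\geq5$ with $3/\sqrt q\leq\varepsilon$. Put $V=(\Z/q)^2$ and let $L=V\wr\Z$ be the lamplighter group, which is amenable. We identify $V$ with the lamp group at the origin and write $t$ for the shift. The elements $x_\xi=\xi t$, for $\xi\in V$, generate a free monoid, since a product of them determines its length and its lamps.

Let $F$ be the free monoid on letters $a_\beta,b_\beta$, for $\beta\in\Z/q$. Define homomorphisms $\phi_1,\phi_2:F\to L$ by
$$\phi_k(a_\beta)=x_{(\beta,\beta^2)},\qquad\phi_1(b_\beta)=x_{(\beta,\beta^2+1)},\qquad\phi_2(b_\beta)=x_{(\beta,\beta^2+1)}x_{(\beta^3,\beta^4)}.$$
Each $\phi_k$ sends distinct letters to words with distinct first letters, so it is injective.

Let $T_1=\frac1q\sum_\beta a_\beta$ and $T_2=\frac1q\sum_\beta b_\beta$ in $\comp[F]$. Let $v=e_Vt\in C^*_r(L)$, where $e_V$ is the average of the elements of $V$. We claim that
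\begin{equation}\label{eq:weil}
\|\phi_k(T_1)-v\|\leq\varepsilon\quad\text{and}\quad\|\phi_k(T_2)-v^k\|\leq\varepsilon,\qquad k=1,2.
\end{equation}
Indeed, $(\phi_2(T_2)-v^2)t^{-2}$ belongs to the group algebra of the abelian group $V\times tVt^{-1}$. It vanishes at the trivial character. At any other character its value is $\frac1q\sum_\beta e^{2\pi if(\beta)/q}$, where $f$ is a nonconstant polynomial over $\Z/q$ of degree at most $4$. By Weil's bound \cite{weil}, this has modulus at most $3/\sqrt q$. The other estimates are proved in the same way, with polynomials of degree at most $2$.

Next we construct $P$. Let $F$ act on $Y=L\times\{1,2\}$ by $p\cdot(g,k)=(\phi_k(p)g,k)$. Let $Y^*$ be the free monoid on $Y$, and let $F$ act on nonempty words through their first letter. Define $P=Y^*\times F$, with product
$$(w,p)(w',p')=\begin{cases}(w,pp'),&\text{if $w'$ is empty},\\ \big(w(p\cdot w'),p'\big),&\text{otherwise}.\end{cases}$$
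This product is associative, the length $|w|$ is additive, and $F$ is the submonoid of length zero. In particular $P^\times=\{1\}$. Left cancellation holds because each $p\in F$ acts injectively on $Y$. Right cancellation holds because $p\cdot y=p'\cdot y$ implies $p=p'$, by the injectivity of the $\phi_k$.

As a left $F$-set, $P$ is the disjoint union of $F$ and of copies of $Y$, and $F$ embeds equivariantly in $Y$. Hence
\begin{equation}\label{eq:Fnorm}
\|f\|_{\A_r(P)}=\max_{k=1,2}\|\phi_k(f)\|_{C^*_r(L)},\qquad f\in\comp[F].
\end{equation}
By \eqref{eq:weil} and Lemma \ref{lem:U}, the element $u=U_+(T_1,T_2)$ is invertible in $\A_r(P)$.

For $|z|\leq1$, let $\chi_{k,z}$ be the character of $\comp[P]$ which sends $a_\beta$ to $z$, sends $b_\beta$ to $z^k$, and vanishes on $P\setminus F$. We check that it is contractive. The projection $\comp[P]\to\comp[F]$ is contractive, since it is the average of the conjugations by the unitaries $\delta_{(w,p)}\mapsto\zeta^{|w|}\delta_{(w,p)}$, $\zeta\in\T$. If $|z|=1$, the restriction of $\chi_{k,z}$ to $F$ is the composition of $\phi_k$ with the character of $L$ given by $t\mapsto z$ and $V\mapsto1$. It is contractive by \eqref{eq:Fnorm} and the amenability of $L$. The maximum principle gives the case $|z|<1$.

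Finally, $\chi_{1,z}=\chi_{2,z}$ for $z=0$ and $z=1$. So the characters with $0\leq z\leq1$ define a contractive homomorphism $\Phi:\A_r(P)\to C(\T)$. The loop $\Phi(u)=(1,e^{2\pi iz})$ has winding number one. Thus $K_1(\A_r(P))$ maps onto $K_1(C(\T))=\Z$.
\end{proof}

\begin{cor}\label{cor:all}
For every countable abelian group $H$, there is a countable cancellative monoid $Q$ with $Q^\times=\{1\}$ such that $H$ is a direct summand of both $K_0(\A_r(Q))$ and $K_1(\A_r(Q))$.
\end{cor}

\begin{proof}
Let $W$ be a countable simplicial complex homotopy equivalent to the wedge of Moore spaces $M(H,2)\vee M(H,3)$. Its reduced $K$-homology is $H$ in both degrees. Leary's version of the Kan--Thurston theorem \cite{leary} gives a homology equivalence $B\Gamma\to W$, where $\Gamma$ is an increasing union of a sequence of fundamental groups of finite locally CAT(0) cube complexes. Thus $\Gamma$ is countable and torsion-free, and it is a-T-menable by \cite{NR}. By \cite{HK}, $K_*(C^*_r(\Gamma))\cong K_*(W)$.

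Take $P$, $u$ and $\Phi$ as in the previous proof, and let $I\cont\A_r(P)$ be the closed span of $P\setminus\{1\}$. Then $u\in1+I$, and $\Phi$ maps $I$ into the ideal $C_0(0,1)$ of $C(\T)$. Let $Q$ be the submonoid $\{1\}\cup\big((P\setminus\{1\})\times\Gamma\big)$ of $P\times\Gamma$. It is cancellative and has no nontrivial units. For $p\neq1$, it contains $Pp\times\Gamma$, which is isomorphic to $P\times\Gamma$ as a left $Q$-set. Therefore $\A_r(Q)$ is the unitization of $I\otimes_{\min}C^*_r(\Gamma)$.

The map $\Phi$ is completely contractive, since $C(\T)$ is commutative. The exterior product with $[u]\in K_1(I)$, followed by $\Phi\otimes\id$, is the Bott isomorphism
$$K_j(C^*_r(\Gamma))\to K_{j+1}\big(I\otimes_{\min}C^*_r(\Gamma)\big)\to K_{j+1}\big(C_0(0,1)\otimes C^*_r(\Gamma)\big).$$
Hence $K_j(C^*_r(\Gamma))$ is a direct summand of $K_{j+1}(\A_r(Q))$ for both values of $j$.
\end{proof}

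\subsection{The principal case}

We now show that Corollary \ref{cor:cartan} fails without nuclearity. The groupoid is a variant of those of Higson, Lafforgue and Skandalis \cite{HLS} and of Alekseev and Finn-Sell \cite{AFS}. The new feature is that two differently graded families of orbits accumulate on the same boundary.

\begin{teo}\label{thm:principal}
There is a second countable Hausdorff principal étale groupoid $\G$ over a Cantor set $X$ with an open subcategory $\C$ such that $\C^\times=X$ and the following holds. If $A$ is the closure of $C_c(\C)$ in $C^*_r(\G)$, then $K_1(A)$ and $K_1(\A_r(\C))$ contain elements of infinite order, whereas $A\cap A^*=C(X)$ and $K_1(C(X))=0$.
\end{teo}

\begin{proof}
Let $G\cont SL_2(\Z)$ be a free group with basis $a_1,a_2,a_3,b_1,b_2,b_3$, and let $F$ be the monoid generated by this basis. For $k=1,2$, define $d_k:G\to\Z$ by $d_k(a_i)=1$ and $d_k(b_i)=k$. Put $S_1=\frac13\sum a_i$ and $S_2=\frac13\sum b_i$.

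The symmetric sets $\{a_i^{-1}a_j\}$ and $\{b_i^{-1}b_j\}$ generate nonabelian free groups, which are Zariski dense in $SL_2$. By \cite[Theorem 1]{BV}, there is a prime $q$ such that each of these sets generates $\Gamma_n=SL_2(\Z/q^n)$ for all $n\geq1$, and the Cayley graphs are expanders. Let $\lambda_n$ be the representation of $G$ on $\ell_2(\Gamma_n)$, and let $e_n$ be the projection onto the constants. The spectral gap of $\lambda_n(S_i^*S_i)$ gives $\sup_n\|\lambda_n(S_i)-e_n\|<1$. By Kesten's criterion, also $\|S_i\|_{C^*_r(G)}<1$. We may therefore choose $m$ so that $T_i=S_i^m$ satisfies
\begin{equation}\label{eq:gap}
\|T_i\|_{C^*_r(G)}\leq\varepsilon\quad\text{and}\quad\|\lambda_n(T_i)-e_n\|\leq\varepsilon,\qquad i=1,2,\quad n\geq1.
\end{equation}

Let $X_{n,k}$ be the space $\Gamma_n\times\Z_2$ with the action $g(\gamma,\omega)=(g\gamma,\omega+d_k(g))$. Put
$$X_N=\Gamma_N\sqcup\bigsqcup_{n<N}(X_{n,1}\sqcup X_{n,2}).$$
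Map $X_{N+1}$ onto $X_N$ by projecting $\Gamma_{N+1}$, $X_{N,1}$ and $X_{N,2}$ onto $\Gamma_N$ and fixing the other pieces. The inverse limit $X$ is a Cantor set on which $G$ acts. It consists of the clopen pieces $X_{n,k}$ and of $\varprojlim\Gamma_n$, on which the action is free.

An element $g\neq1$ acts on each $X_{n,k}$ either trivially or without fixed points, and it acts trivially on only finitely many of them. Hence its fixed point set is clopen, and the groupoid of germs $\G$ is principal and Hausdorff. Let $\C$ consist of the germs of elements of $F$. No element of $F\setminus\{1\}$ has a fixed point, so $\C^\times=X$. Elements of $A\cap A^*$ vanish outside $X$, so $A\cap A^*=C(X)$. We regard each $p\in F$ as an element of $A$, namely the characteristic function of its bisection.

The regular representations of $\G$ act on the $\ell_2$-spaces of the orbits. An orbit in $\varprojlim\Gamma_n$ gives the regular representation of $G$. An orbit in $X_{n,k}$ is a copy of $\Gamma_n\times\Z$, on which $g$ acts as $\lambda_n(g)\otimes\tau^{d_k(g)}$, where $\tau$ is the bilateral shift. By \eqref{eq:gap}, Lemma \ref{lem:U} applies to $T_1$ and $T_2$ in each of these representations, with $v=0$ in the first case and $v=e_n\otimes\tau^m$ in the second. Hence $u=U_+(T_1,T_2)$ is invertible in $A$. It remains to show that its image under $A\to\A_r(\C)$ has infinite order in $K_1$.

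The finite sums $a=\sum_{p\in F}h_p\,p$, with $h_p$ locally constant on $X$, form a dense subalgebra. A locally constant function factors through some $X_N$. So, for large $n$, each $h_p$ is given on both $X_{n,1}$ and $X_{n,2}$ by the same function $h_{p,n}$ on $\Gamma_n$. Then $a$ acts on an orbit in $X_{n,k}$ as the block Laurent operator with polynomial symbol
$$\Phi_{n,k}(a)(z)=\sum_{p\in F}z^{d_k(p)}h_{p,n}\lambda_n(p).$$
Since $\lambda_n(S_1)^j\to e_n$, all entries of $\lambda_n(S_1)^j$ are positive for large $j$. Hence the $F$-orbit of a point of $\Gamma_n\times\Z$ contains $\Gamma_n\times[j,\infty)$ for some $j$. The norm of $a$ in $\A_r(\C)$ thus dominates the norm of the block Toeplitz operator with this symbol, which is $\sup_{|z|\leq1}\|\Phi_{n,k}(a)(z)\|$.

The symbols for $k=1$ and $k=2$ agree at $z=0$ and $z=1$. Restricting them to $[0,1]$, we obtain a contractive unital homomorphism
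$$\Phi:\A_r(\C)\to\prod_nC\big(\T,B(\ell_2(\Gamma_n))\big)\Big/\bigoplus_nC\big(\T,B(\ell_2(\Gamma_n))\big).$$
An invertible matrix over this quotient lifts to a sequence of loops which are eventually invertible. The winding numbers of their determinants define a homomorphism from its $K_1$-group to $\prod_n\Z/\bigoplus_n\Z$. By \eqref{eq:gap} and Lemma \ref{lem:U} with $v=z^me_n$, the element $\Phi(u)$ is represented by loops within distance $\frac12$ of the unitary loops $\big(1,\exp(2\pi iz^me_n)\big)$. Since $e_n$ has rank one, $[u]$ is sent to the class of $(1,1,\dots)$, which has infinite order.
\end{proof}

\section{Restriction semigroups and their reduced operator algebras}\label{sec:restriction}

To apply Theorem \ref{thm:main} to restriction semigroups, we have to compare their reduced algebras with those of their categories. We recall the notation of \cite[Sections 2 and 3]{MC}.

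Let $(S,E,\lambda,\rho)$ be a left-ample restriction semigroup and let $\C$ be the category of germs of its canonical action on $\widehat E$. The germ $[s,\phi]$ is defined when $\phi(\lambda(s))=1$. We have $[s,\phi]=[t,\phi]$ if and only if $se=te$ for some $e\in E$ with $\phi(e)=1$. The germs of $s$ form a compact bisection $\Theta_s$. The algebra $\A_r(S)$ is generated by operators $L_s$ on $\ell_2(S)$, and we write $\sigma_s\in\A_r(\C)$ for the image of $1_{\Theta_s}$. If $[\,\cdot\,]$ denotes the truth value of a condition, then
$$L_s\delta_y=\big[\lambda(sy)=\lambda(y)\big]\,\delta_{sy},\qquad\sigma_s\delta_{[t,\phi]}=\big[\phi(\lambda(st))=1\big]\,\delta_{[st,\phi]}.$$
For inverse semigroups, the next result is due to Khoshkam and Skandalis \cite{KS}. As in that case, the proof approximates a semicharacter by the projections on which it equals one. We assume neither that $E$ is countable nor that $\C$ is Hausdorff.

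\begin{teo}\label{thm:reduced}
For every left-ample restriction semigroup $S$, the map $L_s\mapsto\sigma_s$ extends to a completely isometric isomorphism $\A_r(S)\to\A_r(\C)$.
\end{teo}

\begin{proof}
Fix a finite set $I\cont S$ and matrices $c_s\in M_n(\comp)$ for $s\in I$. Put $x=\sum c_s\otimes L_s$ and $x'=\sum c_s\otimes\sigma_s$. Let $\varsigma_e\in\widehat E$ be the characteristic function of $\{f\in E:e\leq f\}$. The injection $y\mapsto[y,\varsigma_{\lambda(y)}]$ identifies $L$ with the restriction of $\sigma$ to an invariant subspace \cite[Subsections 3.1 and 3.3]{MC}. Hence $\|x\|\leq\|x'\|$.

For the converse, note that $\ell_2(\C)$ is the direct sum of the invariant subspaces $\ell_2(\C_\phi)$. Fix $\phi\in\widehat E$ and a nonzero vector $\xi=\sum_{t\in J}\xi_t\otimes\delta_{[t,\phi]}$, where $J\cont S$ is finite. Put $W=J\cup IJ$ and $W_\phi=\{w\in W:\phi(\lambda(w))=1\}$. Let $e$ be the product of the projections $\lambda(w)$ for $w\in W_\phi$, and of one projection implementing each equality $[w,\phi]=[w',\phi]$ with $w,w'\in W_\phi$. Then $\phi(e)=1$, and therefore
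\begin{align*}
e\leq\lambda(w)&\iff\phi(\lambda(w))=1,&&w\in W,\\
we=w'e&\iff[w,\phi]=[w',\phi],&&w,w'\in W_\phi.
\end{align*}
By the second equivalence, $\delta_{[w,\phi]}\mapsto\delta_{we}$ defines an isometry $V$ on the span of the germs of $W_\phi$ at $\phi$. For $s\in I$ and $t\in J$, we have $\lambda(te)=e$ and $\lambda(ste)=\lambda(st)e$. By the first equivalence, $\lambda(ste)=\lambda(te)$ if and only if $\phi(\lambda(st))=1$. Thus $(1\otimes V)x'\xi=x(1\otimes V)\xi$, which gives $\|x'\xi\|\leq\|x\|\|\xi\|$. We conclude that $\|x'\|=\|x\|$.

Finally, the functions $1_{\Theta_{se}}$ with $e\leq\lambda(s)$ span a uniformly dense subspace of $C(\Theta_s)$, and the spaces $C(\Theta_s)$ span a dense subspace of $\A_r(\C)$. So the map is surjective.
\end{proof}

\begin{cor}
Let $T$ be a countable inverse semigroup whose universal groupoid is Hausdorff and a-T-menable. Let $S\cont T$ be a subsemigroup containing all the idempotents, regarded as an ample restriction semigroup. Then
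$$K_*\big(\A(S)\big)\cong K_*\big(\A_r(S)\big)\cong K_*\big(C^*_r(S\cap S^*)\big).$$
\end{cor}

\begin{proof}
The category of germs $\C$ of $S$ is an open subcategory of the universal groupoid of $T$. We have $\A(S)\cong\A(\C)$ by \cite[Subsection 3.2]{MC}, and $\A_r(S)\cong\A_r(\C)$ by Theorem \ref{thm:reduced}.

Suppose that $s\in S$ and that the inverse $[s^*,\psi]$ of $[s,\phi]$ equals $[t,\psi]$ for some $t\in S$. Then $s^*e=te\in S$ for some idempotent $e$ with $\psi(e)=1$. Hence $es\in S\cap S^*$ and $[s,\phi]=[es,\phi]$. So $\C^\times$ is the universal groupoid of the inverse semigroup $S\cap S^*$, and $C^*_r(\C^\times)\cong C^*_r(S\cap S^*)$ by \cite{KS}. The result follows from Theorem \ref{thm:main}.
\end{proof}

\end{document}
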